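\documentclass[a4paper,11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\title{Commutators in integral symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20H05; Secondary 20F12, 20E45, 15A23}
\keywords{Siegel modular group, commutator width, conjugacy class, Gauss decomposition}

\begin{document}
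\begin{abstract}
We prove that, for all sufficiently large $g$, every element of
$\Sp_{2g}(\Z)$ is a product of two commutators, and that the group is the
cube of a conjugacy class. Both bounds are optimal for odd $g$, so this
determines the commutator width in all large odd genera. Moreover, there is
an absolute constant $K$ such that an element $\gamma$ is a single commutator
whenever $\gamma-1$ and $\gamma+1$ have rank at least $K$ modulo every prime.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{commutator width} of a perfect group is the least $n$ such that
every element is a product of $n$ commutators $[y,x]=yxy^{-1}x^{-1}$.
Ore's conjecture, whose proof was completed by Liebeck, O'Brien, Shalev and
Tiep \cite{LOST}, says that a nonabelian finite simple group has width one.
Thompson's conjecture asks, more strongly, for a conjugacy class whose square
is the whole group; see Ellers and Gordeev \cite{EG}.

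For arithmetic groups, finiteness of the width comes from bounded generation,
due to Carter and Keller \cite{CK} for $\SL_n(\Z)$ and to Tavgen$'$
\cite{Tavgen} for Chevalley groups of rank at least two. Dennis and Vaserstein
\cite{DV} showed that six commutators suffice in $\SL_n(\Z)$ for large $n$,
and Shalev asked whether one suffices for $n\geq3$; see \cite{Shalev,AGKS}.
Ghosh, Meiri and Sarnak \cite{GMS} studied local--global obstructions for
commutators in $\SL_2$. For other Chevalley groups, upper bounds for the width
have been derived from unitriangular factorizations; see Smolensky \cite{Sm}
and Kunyavski\u\i, Plotkin and Vavilov \cite{KPV}.

\medskip

We consider the Siegel modular group $\Sp_{2g}(\Z)$, which is perfect for
$g\geq3$. To our knowledge, its commutator width has not been determined for
any such $g$. Our first theorem gives the properties of Ore and Thompson for
all elements that stay away from the center modulo every prime.

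\begin{maintheorem}\label{thm:main}
There is a constant $K$ with the following property. For every $g\geq K$,
the group $\Sp_{2g}(\Z)$ has a conjugacy class $C=C^{-1}$ such that $C^2$
contains every $\gamma$ for which both $\gamma-1$ and $\gamma+1$ have rank at
least $K$ modulo every prime. In particular, every such $\gamma$ is a
commutator.
\end{maintheorem}

The constant does not depend on $g$, so the hypothesis is mild. There are at
most $p^{4g(K-1)}$ matrices of size $2g$ and rank less than $K$ over $\F_p$,
while $|\Sp_{2g}(\F_p)|\geq p^{2g^2}$. For $g\geq4K$, the condition at $p$
therefore excludes a proportion at most $p^{-g^2}$ of the residue classes.
One further factor accounts for all remaining elements.

\begin{maintheorem}\label{thm:width}
For $g\geq53K$, the class $C$ satisfies $C^3=\Sp_{2g}(\Z)$, and every element
of $\Sp_{2g}(\Z)$ is a product of two commutators.
\end{maintheorem}

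\begin{maincorollary}\label{cor:odd}
For every odd $g\geq53K$, the commutator width of $\Sp_{2g}(\Z)$ is exactly
two, and three is the least $n$ such that the group is the $n$th power of a
conjugacy class.
\end{maincorollary}

For even $g$ we do not decide whether the width is one or two.
Theorem~\ref{thm:main} confines a possible noncommutator to the elements that
are within bounded rank of $\pm1$ modulo some prime.

The proof of Theorem~\ref{thm:main} uses Gauss decompositions with prescribed
diagonal part, as in the work of Sourour \cite{Sourour} and of Ellers and
Gordeev \cite{EG} over fields. Over $\Z$ there are too few units to separate
eigenvalues. We use instead companion matrices of pairwise comaximal integer
polynomials, a technique employed by Thom and Wang \cite[Section~4]{TW} for
additive commutators in continuous regular rings. In
Section~\ref{sec:compression} we show that an arbitrary symplectic matrix has
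a suitable diagonal block whose size is proportional to $g$. Removing such
blocks repeatedly leaves a remainder of bounded size, over which we have no
control.

Section~\ref{sec:summand} deals with this remainder. Before the other blocks
are removed, we use the rank hypothesis to create an orthogonal summand equal
to one fixed unipotent matrix. Once the remainder is known, this summand can
be reduced to any prescribed square-zero unipotent of smaller size. By bounded
generation, it can be chosen so that its sum with the remainder is a
commutator with a cyclic shift. Section~\ref{sec:commutators} assembles these
steps, and Section~\ref{sec:width} proves Theorem~\ref{thm:width} and
Corollary~\ref{cor:odd}.

\section{Symplectic lattices and reductions}\label{sec:background}

A \emph{symplectic lattice} of \emph{genus} $g$ is a free abelian group $V$ of
rank $2g$ with a unimodular alternating form $\omega$. Symplectic sublattices
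are understood to be unimodular, and $\perp$ denotes orthogonal sum. We write
$\sim$ for conjugacy, identifying lattices of equal genus by an isometry.

Tuples of vectors are regarded as rows, so that matrices act on them from the
right. For tuples $X=(x_i)$ and $Y=(y_j)$, put
$\langle X,Y\rangle=(\omega(x_i,y_j))_{i,j}$. A tuple is \emph{primitive} if it
is part of a basis, or equivalently if it is linearly independent modulo every
prime. The pairings of a vector with a primitive tuple can be prescribed
arbitrarily. The group $\Sp(V)$ is transitive on primitive isotropic tuples of
a given length.

For any $m\leq g$ vectors there is a symplectic sublattice of genus $g-m$
orthogonal to them. Indeed, the first vector lies in a symplectic plane, and
we may project the others to its complement and continue. This can be done
inside any symplectic sublattice, after projecting the vectors to it.

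For a symplectic sublattice $M\subseteq V$ and $\gamma\in\Sp(V)$, the
\emph{corner} $\gamma_M$ is the endomorphism of $M$ defined by
$\omega(\gamma_Mv,w)=\omega(\gamma v,w)$ for $v,w\in M$. We apply to corners
the following part of the normal form of Laffey and Reams \cite{LR}; see also
Stasinski \cite[Section~5]{St}. The case of a scalar endomorphism is trivial.

\begin{lemma}\label{lem:level}
Let $T$ be an endomorphism of a free abelian group of finite rank at least
three. There are integers $\mu$ and $N\geq0$ and a primitive pair $(x,x')$
such that
\[
 T\equiv\mu\pmod N,\qquad Tx=\mu x+Nx'.
\]
\end{lemma}

Congruence modulo zero means equality. The second formula shows that if
$T\equiv\mu'\pmod{N'}$, then $N'\mid N$ and $\mu'\equiv\mu\pmod{N'}$.

A \emph{frame} of size $k$ is a pair $(X,Y)$ of isotropic $k$-tuples with
$\langle X,Y\rangle=I$. It gives a decomposition $V=E\oplus V'\oplus F$, where
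$E$ and $F$ are spanned by $X$ and $Y$, and $V'=(E\oplus F)^\perp$. On
$E\oplus F$ we write
\[
 H(P)=\begin{pmatrix}P&0\\0&P^{-T}\end{pmatrix},\qquad
 u(B)=\begin{pmatrix}I&0\\B&I\end{pmatrix},
\]
for $P\in\GL_k(\Z)$ and symmetric $B\in M_k(\Z)$. Let $U^+$ be the subgroup of
$\Sp(V)$ that preserves the flag $E\subseteq E^\perp\subseteq V$ and acts
trivially on its three factors. Define $U^-$ in the same way using $F$.
The \emph{compression} of $\gamma$ to the frame is
$a=\langle\gamma X,Y\rangle^T$. Thus $\gamma X\equiv Xa$ modulo $V'\oplus F$.

\begin{lemma}\label{lem:gauss}
If $a\in\GL_k(\Z)$, there are $u^\pm\in U^\pm$ and $\gamma'\in\Sp(V')$ with
\begin{equation}\label{eq:gauss}
 \gamma=u^-\bigl(H(a)\perp\gamma'\bigr)u^+.
\end{equation}
If $v,w\in V'$ and $\gamma(v+E)$ meets $w+F$, then $\gamma'v=w$.
\end{lemma}

\begin{proof}
The pair $(\gamma Xa^{-1},Y)$ is a frame, and its orthogonal complement maps
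isometrically onto $F^\perp/F\cong V'$. Hence there is $u^-\in U^-$ with
$u^-X=\gamma Xa^{-1}$. The element $(u^-)^{-1}\gamma$ preserves $E$ and acts
on it by $a$, which gives \eqref{eq:gauss}. If $\gamma(v+e)=w+f$ with $e\in E$
and $f\in F$, then $(u^-)^{-1}(w+f)$ belongs both to $w+F$ and to
$\gamma'v+E$. This proves the last assertion.
\end{proof}

We call \eqref{eq:gauss} a \emph{reduction} of $\gamma$ to $\gamma'$ with
compression $a$. It also gives a reduction of $\delta\perp\gamma$ to
$\delta\perp\gamma'$, for any symplectic automorphism $\delta$ of another
lattice.

Let $\Lambda=\Z[t,t^{-1}]$ and $\bar f(t)=f(t^{-1})$. Two elements of
$\Lambda$ are \emph{comaximal} if they generate the unit ideal. We call $x$ a
\emph{witness} for $\gamma$ if $\gamma x\sim x$. This means that
$\gamma=[y,x]$ for some $y$. Witnesses lift through reductions.

\begin{lemma}\label{lem:lift}
Suppose that $\gamma$ reduces to $\gamma'$ with compression $a$. Let $x'$ be
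a witness for $\gamma'$, and let $P\in\GL_k(\Z)$ be conjugate to $aP$ in
$\GL_k(\Z)$. Assume that $h(P)=0$ and $\psi(x')=0$, where
$h,\bar h,\psi\in\Lambda$ are pairwise comaximal and
$\bar\psi\Lambda=\psi\Lambda$. Then $\gamma$ has a witness conjugate to
$H(P)\perp x'$. It is annihilated by $h\bar h\psi$.
\end{lemma}

\begin{proof}
Put $\ell=H(P)\perp x'$. We first show that every $z\in U^\pm\ell$ is conjugate
to $\ell$. The element $z$ preserves a flag whose three factors are
annihilated by $h$, $\psi$ and $\bar h$, in this or the reverse order. By the
Chinese remainder theorem,
\[
 V=\ker h(z)\oplus\ker\psi(z)\oplus\ker\bar h(z),
\]
and each summand maps isomorphically onto the corresponding factor. In
particular, $z$ acts on the first summand by $P$, and the second is isometric
to $V'$ with $z$ acting as $x'$. Since
$\omega(f(z)v,w)=\omega(v,\bar f(z)w)$, the kernels of $f(z)$ and $f'(z)$ are
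orthogonal whenever $\bar f$ and $f'$ are comaximal. Thus the outer summands
are isotropic and orthogonal to the middle one. By unimodularity they are dual
to each other. Hence $z\sim\ell$.

Now set $x=(u^+)^{-1}\ell$, with $u^+$ as in \eqref{eq:gauss}. Then
$x\sim\ell$ and $\gamma x=u^-(H(aP)\perp\gamma'x')$. The preceding argument
also applies to $aP$ and $\gamma'x'$, so
$\gamma x\sim H(aP)\perp\gamma'x'\sim\ell$.
\end{proof}

\section{Prescribed compressions}\label{sec:compression}

In this section $\gamma\in\Sp(V)$ is arbitrary. Its compressions can be
prescribed, subject to one congruence.

\begin{lemma}\label{lem:compression}
If $g\geq13k$, there are integers $\lambda$ and $N\geq0$ with
$\lambda^2\equiv1\pmod N$ such that every $a\in M_k(\Z)$ with
$a\equiv\lambda I\pmod N$ is the compression of $\gamma$ to a frame.
\end{lemma}

\begin{proof}
We construct symplectic sublattices $V=V_0\supseteq\cdots\supseteq V_k$, with
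$V_j$ of genus $g-6j$. Apply Lemma~\ref{lem:level} to the corner of $\gamma$ on
$V_{j-1}$, obtaining $\mu_j,N_j,x_j,x_j'$. Choose $y_j,y_j'\in V_{j-1}$ with
$\langle(x_j,x_j'),(y_j,y_j')\rangle=I$, and choose $V_j\subseteq V_{j-1}$
orthogonal to
\[
 x_j,\quad\gamma x_j,\quad y_j,\quad y_j',\quad
 \gamma^{-1}y_j,\quad\gamma^{-1}y_j'.
\]
The tuple $X=(x_j)$ is isotropic, and for all $i,j$ we have
\begin{equation}\label{eq:pairings}
\begin{aligned}
 \omega(x_j,y_i)&=\delta_{ij},&\omega(x_j,y_i')&=0,\\
 \omega(\gamma x_j,y_i)&=\mu_j\delta_{ij},\qquad&
 \omega(\gamma x_j,y_i')&=N_j\delta_{ij}.
\end{aligned}
\end{equation}

Let $T$ be the corner of $\gamma$ on $V_k$, and let $\lambda,N$ be the integers
that Lemma~\ref{lem:level} gives for $T$. Since $T$ is also a corner of each
preceding corner, $T\equiv\mu_j\pmod{N_j}$. Hence $N_j\mid N$ and
$\lambda\equiv\mu_j\pmod{N_j}$ for every $j$.

The rank of $V_k$ is at least $14k$, and that of $V_k^\perp$ is $12k$. There is
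therefore a primitive $v\in V_k$ with $\gamma v\in V_k$. Choose $w\in V_k$ with
$\omega(v,w)=1$. Then
\[
 1=\omega(\gamma v,\gamma w)=\omega(Tv,Tw)\equiv\lambda^2\pmod N.
\]

Given $a\equiv\lambda I\pmod N$, write $a_{ij}=\mu_j\delta_{ij}+c_{ij}N_j$ with
integers $c_{ij}$. Put $w_i=y_i+\sum_jc_{ij}y_j'$. Let $(e_i),(f_i)$ be a frame
of size $k$ in $V_k$, and set
\[
 \tilde y_i=w_i+e_i+\sum_{l<i}\omega(w_i,w_l)f_l.
\]
Since $V_k$ is orthogonal to the $w_i$, the tuple $Y=(\tilde y_i)$ is
isotropic. Since $V_k$ is also orthogonal to $X$ and $\gamma X$, equation
\eqref{eq:pairings} shows that $(X,Y)$ is a frame with compression $a$.
\end{proof}

\begin{corollary}\label{cor:step}
Suppose that $4\mid k$ and $g\geq13k$. Then $\gamma$ has a reduction whose
compression $a\in\GL_k(\Z)$ satisfies $aP\sim P$ for every
\begin{equation}\label{eq:swap}
 P=\begin{pmatrix}0&P_0\\I&0\end{pmatrix},\qquad P_0\in\GL_{k/2}(\Z).
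\end{equation}
\end{corollary}

\begin{proof}
Take $\lambda,N$ from Lemma~\ref{lem:compression}. The matrix $\lambda I$
belongs to $\SL_2(\Z/N\Z)$, so it lifts to $\SL_2(\Z)$. Let $b$ be the direct
sum of $k/4$ copies of a lift. Then $a=\diag(b,b^{-1})$ is congruent to
$\lambda I$, and $aP=QPQ^{-1}$ for $Q=\diag(b,I)$.
\end{proof}

Each reduction lowers the genus by a fixed proportion and will use a new
polynomial. We therefore need comaximal polynomials whose degrees grow slowly.
The construction is a variant of G\"odel's construction of pairwise coprime
integers. The \emph{breadth} of a nonzero element of $\Lambda$ is the
difference between its largest and smallest exponents.

\begin{lemma}\label{lem:polynomials}
Let $r\geq1$ be an integer and let $\theta>1$. There are $c\geq1$ and
$f_1,f_2,\ldots\in\Lambda$ such that $f_j$ has extreme coefficients $\pm1$ and
positive even breadth $d_j\leq c\theta^j$, and such that
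\[
 t^{r+1}-1,\quad f_1,\quad\bar f_1,\quad f_2,\quad\bar f_2,\quad\ldots
\]
are pairwise comaximal.
\end{lemma}

\begin{proof}
Choose $m\geq r$ with $2m+1\leq\theta^m$. Define
\[
 \Pi_0=\prod_{i=1}^{2m}(2-t^i-t^{-i}),\qquad
 p_{s,i}=1+t^i\Pi_s,\qquad
 \Pi_{s+1}=\Pi_s\prod_{0<|i|\leq m}p_{s,i},
\]
for $s\geq0$ and $0<|i|\leq m$. By induction, $\bar\Pi_s=\Pi_s$, and the
extreme terms of $\Pi_s$ have coefficients $\pm1$ and exponents
$\pm m(2m+1)^{s+1}$. Thus $\bar p_{s,i}=p_{s,-i}$, and $p_{s,i}$ has extreme
coefficients $\pm1$ and breadth $2m(2m+1)^{s+1}$.

Modulo $p_{s,i}$, the element $\Pi_s$ is a unit. So are its divisors, which
include $t^{r+1}-1$, all $p_{s',i'}$ with $s'<s$, and $t^{i'}-t^i$ for
$i'\ne i$ with $|i'|\leq m$. Hence $p_{s,i'}\equiv(t^{i'}-t^i)\Pi_s$ is a unit
as well. Take $f_{ms+i}=p_{s,i}$ for $1\leq i\leq m$, and $c=2m(2m+1)$.
\end{proof}

\section{A unipotent summand}\label{sec:summand}

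We use bounded generation in a form that is uniform in the genus. There is an
integer $L$ such that, for every $g\geq2$, each element of $\Sp_{2g}(\Z)$ is a
product of $L$ elements of the unipotent radicals of the two standard opposite
Borel subgroups. This is Tavgen$'$'s theorem in rank two together with his rank
reduction \cite{Tavgen}; see also \cite{VSS}. Put $r=13L$.

\begin{lemma}\label{lem:generation}
For $g\geq2$, every element of $\Sp_{2g}(\Z)$ is a product of $r$ conjugates of
matrices $u(B)$.
\end{lemma}

\begin{proof}
Each of the $L$ factors is conjugate to some $u(B)H(M)$ with $M$ upper
unitriangular. It suffices to express $H(M)$ using twelve conjugates.

Let $\pi$ be the permutation matrix sending the $i$th basis vector to the
next one, cyclically. Both $M\pi$ and $\pi^{-1}$ make $\Z^g$ a cyclic
$\Z[t]$-module. On $\Z[t]/(f)$, with $f$ monic of degree $g$, the coefficient
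of $t^{g-1}$ in a product is a unimodular symmetric form for which $t$ is
self-adjoint. Thus each of $M\pi$ and $\pi^{-1}$ has the form $S_1^{-1}S_2$,
with $S_1,S_2\in\GL_g(\Z)$ symmetric. Finally,
$H(S_1^{-1}S_2)=w(S_1)w(-S_2)$, where
\[
 w(S)=\begin{pmatrix}I&-S^{-1}\\0&I\end{pmatrix}
      \begin{pmatrix}I&0\\S&I\end{pmatrix}
      \begin{pmatrix}I&-S^{-1}\\0&I\end{pmatrix}.
\]
All three factors are conjugates of matrices $u(B)$.
\end{proof}

For $\nu\geq1$, define
\[
 B_\nu=\begin{pmatrix}0&I_\nu&0\\I_\nu&0&0\\0&0&I_\nu\end{pmatrix},
 \qquad \varepsilon_\nu=u(B_\nu)\in\Sp_{6\nu}(\Z).
\]
For $q\geq1$, let $\sigma_q$ be the cyclic shift on the orthogonal sum of $r+1$
copies of a lattice of genus $q$. The next lemma uses the standard commutator
identity for such a shift; compare \cite{DV,BIP}.

\begin{lemma}\label{lem:absorb}
Let $s\in\Sp_{2q}(\Z)$, where $q\geq2$ and $rq\leq\nu$. Then
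$\varepsilon_\nu\perp s$ reduces, with compression $I_{2\nu}$, to an element
that has a witness conjugate to $\sigma_q\perp1$.
\end{lemma}

\begin{proof}
We first reduce $\varepsilon_\nu$ to $u(B')$, for an arbitrary symmetric
$B'\in M_\nu(\Z)$. Write $B'=M+M^T+D$, where $D$ is diagonal with entries zero
or one. The columns of the matrix with block rows $I,M,D$ are primitive, and
their Gram matrix for $B_\nu$ is $B'$. Take them as the last $\nu$ columns of
some $T\in\GL_{3\nu}(\Z)$. After the change of basis $H(T)$, the element
$\varepsilon_\nu$ becomes $u(B)$, where $B=T^TB_\nu T$ has lower right block
$B'$. For the frame formed by the first $2\nu$ pairs of basis vectors, the
first factor in
\[
 u(B)=u\bigl(B-\diag(0,B')\bigr)\,u\bigl(\diag(0,B')\bigr)
\]
belongs to $U^-$. This is the required reduction.

By Lemma~\ref{lem:generation}, write $s=s_1\cdots s_r$ with $s_i\sim u(A_i)$.
For $B'=\diag(-A_1,\ldots,-A_r,0)$, we have
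\[
 u(B')\perp s\sim s\perp s_1^{-1}\perp\cdots\perp s_r^{-1}\perp1.
\]
Put $m_0=s$ and $m_i=s_i^{-1}m_{i-1}$, so that $m_r=1$. The commutator of
$m_0\perp\cdots\perp m_r$ with $\sigma_q$ has components $m_im_{i-1}^{-1}$,
with indices modulo $r+1$. These are $s,s_1^{-1},\ldots,s_r^{-1}$.
\end{proof}

It remains to create the summand $\varepsilon_\nu$. Call $\gamma$
\emph{$K$-generic} if $\gamma-\mu$ has rank at least $K$ on $V/pV$ for every
prime $p$ and every $\mu\in\F_p$. Its inverse then has the same property.
A tuple is \emph{independent over} a set $S\subseteq V$ if it is linearly
independent in $V/(pV+\Z S)$ for every prime $p$.

\begin{lemma}\label{lem:extension}
Let $n\geq7$, and let $\gamma$ be $40n$-generic. Let $S$ be a set of at most
$6n$ vectors, and let $A$ be a primitive tuple contained in $S$. There is an
$n$-tuple $Z$ with any prescribed integer matrix $\langle A,Z\rangle$ and any
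prescribed alternating integer matrix $\langle Z,Z\rangle$, such that each of
$(Z,\gamma Z)$ and $(Z,\gamma^{-1}Z)$ is independent over $S$.
\end{lemma}

\begin{proof}
Let $M$ be a symplectic sublattice of genus $g-m$, with $m\leq9n+6$. If
$\gamma_M\equiv\mu\pmod p$, then $\gamma-\mu$ has rank at most $4m<40n$ modulo
$p$, which is excluded. Also $M$ has rank at least three, since $2g\geq40n$.
Thus Lemma~\ref{lem:level} gives $N=1$, and there are $z,y,y'\in M$ with
$\langle(z,\gamma z),(y,y')\rangle=I$. The same holds for $\gamma^{-1}$.

Given a set $S'$ of at most $9n$ vectors, choose such $z_1,y_1,y_1'$ for
$\gamma$ in a sublattice orthogonal to $S'$. Choose $z_2,y_2,y_2'$ for
$\gamma^{-1}$ in a sublattice orthogonal to $S'$ and to
\[
 z_1,\quad\gamma^{-1}z_1,\quad y_1,\quad y_1',\quad
 \gamma^{-1}y_1,\quad\gamma^{-1}y_1'.
\]
The vector $z=z_1+z_2$ is orthogonal to $S'$ and satisfies
\[
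 \langle(z,\gamma z),(y_1,y_1')\rangle
 =\langle(z,\gamma^{-1}z),(y_2,y_2')\rangle=I.
\]
Hence both $(z,\gamma z)$ and $(z,\gamma^{-1}z)$ are independent over $S'$.

We now choose the entries of $Z$ successively. The tuple consisting of $A$ and
the entries already chosen is primitive, so some vector $v$ has the required
pairings with it. Let $S'$ consist of $S$, the earlier entries, $v$, and the
images of the earlier entries and of $v$ under $\gamma$ and $\gamma^{-1}$.
With $z$ as above, take $v+z$ as the next entry. It has the required pairings,
and both independence conditions are preserved.
\end{proof}

\begin{theorem}\label{thm:summand}
Let $n\geq8$ be even, let $e\in\Sp_n(\Z)$, and let $\gamma$ be $40n$-generic.
Then $\gamma$ reduces to an element conjugate to $e\perp\gamma''$, for some
$\gamma''$, with a compression of the form
\[
 a=\begin{pmatrix}I_n&0\\ *&I_n\end{pmatrix}.
\]
\end{theorem}

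\begin{proof}
Let $J$ be the standard alternating matrix, so that $e^TJe=J$. We choose four
$n$-tuples using Lemma~\ref{lem:extension}. First choose $W'$ with
$\langle W',W'\rangle=J$ and $(W',\gamma W')$ primitive. Next choose $W$ with
\[
 \langle W,W\rangle=\langle W',W\rangle=J,\qquad
 \langle\gamma W',W\rangle=e^TJ,
\]
such that both tuples $(W',\gamma W',W,\gamma^{\pm1}W)$ are primitive. Put
\begin{equation}\label{eq:errors}
 X_1=W'-W,\qquad Y_2=\gamma W'-We.
\end{equation}
Both $X_1$ and $Y_2$ are orthogonal to $W$. They are also isotropic, because
$W'$, $W$, $\gamma W'$ and $We$ all have Gram matrix $J$. The tuples
\[
 (W,X_1,Y_2,\gamma^{-1}Y_2),\qquad (W,X_1,Y_2,\gamma X_1)
\]
are primitive, being obtained from the two preceding primitive tuples by
invertible changes of basis.

Choose an isotropic $X_2$, orthogonal to $W$ and $X_1$, with
\[
 \langle X_2,Y_2\rangle=\langle X_2,\gamma^{-1}Y_2\rangle=I.
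\]
By including $\gamma X_1$ in $S$, we may require that
$(W,X_1,Y_2,\gamma X_1,X_2,\gamma X_2)$ be primitive. Finally choose an
isotropic $Y_1$, orthogonal to $W$, $Y_2$, $X_2$ and $\gamma X_2$, with
\[
 \langle X_1,Y_1\rangle=\langle\gamma X_1,Y_1\rangle=I.
\]

The tuples $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$ are isotropic and orthogonal to $W$.
Both $T=\langle X,Y\rangle$ and $T'=\langle\gamma X,Y\rangle$ are block upper
triangular with diagonal blocks $I_n$. Thus $(X,YT^{-1})$ is a frame, and its
compression $(T'T^{-1})^T$ has the stated form. By \eqref{eq:errors},
\[
 \gamma(W+X_1)=We+Y_2.
\]
Lemma~\ref{lem:gauss} now gives $\gamma'W=We$. Since $W$ spans a symplectic
sublattice, $\gamma'\sim e\perp\gamma''$.
\end{proof}

\section{Single commutators}\label{sec:commutators}

Apply Lemma~\ref{lem:polynomials} with the integer $r$ of
Section~\ref{sec:summand} and with $\theta=26/25$. Put $h_j(t)=f_j(t^2)$ and
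$\psi_0=t^{r+1}-1$. Since $\psi_0(t)$ divides $\psi_0(t^2)$, the elements
$\psi_0,h_1,\bar h_1,h_2,\bar h_2,\ldots$ are pairwise comaximal.

For a multiple $k$ of $2d_j$, let $P_j(k)\in\GL_k(\Z)$ be multiplication by $t$
on the direct sum of $k/(2d_j)$ copies of $\Lambda/(h_j)$. Separating even and
odd powers of $t$ puts it in the form \eqref{eq:swap}. Note that $4\mid k$.
This matrix is conjugate to its transpose, since it is self-adjoint for a
unimodular symmetric form, as in the proof of Lemma~\ref{lem:generation}.

Set $q_j=52c\theta^{j+1}$. Choose a common multiple $\nu$ of $2d_1,2d_2,2d_3$
with $\nu\geq rq_3$, and put
\[
 n=6\nu,\qquad K=40n.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\geq K$, and let $\gamma$ satisfy the hypothesis. For $\mu\ne\pm1$ in
$\F_p$, the $\mu$-eigenspace of $\gamma$ is isotropic, so $\gamma-\mu$ has rank
at least $g$. Hence $\gamma$ is $K$-generic.

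By Theorem~\ref{thm:summand}, we may reduce $\gamma$ to
$\varepsilon_\nu\perp\gamma''$, where $\gamma''$ has genus $g-5n/2$. To this
reduction we attach the matrix $P=\diag(P_1(n),P_2(n))$ and the polynomial
$h_1h_2$. For its compression $a$, the matrix $aP$ is block triangular with the
same diagonal blocks as $P$. Since $h_1$ and $h_2$ are comaximal, the Chinese
remainder theorem gives $aP\sim P$.

We next reduce $\gamma''$ repeatedly, leaving the summand $\varepsilon_\nu$
unchanged. Suppose that the current genus $q$ exceeds $q_3$, and choose
$j\geq4$ with $q_{j-1}<q\leq q_j$. Then $q>52d_j$, so the largest multiple $k$
of $2d_j$ not exceeding $q/13$ satisfies
\begin{equation}\label{eq:size}
 q/26\leq k\leq q/13.
\end{equation}
Apply Corollary~\ref{cor:step} with this $k$, and attach $P_j(k)$ and $h_j$ to
the reduction. The new genus is at least two and at most
$25q_j/26=q_{j-1}$. Thus no index $j$ is used twice, and we arrive at
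$\varepsilon_\nu\perp s$, where $s$ has genus $q$ with $2\leq q\leq q_3$.

Apply Lemma~\ref{lem:absorb}, and attach $P_3(2\nu)$ and $h_3$ to this last
reduction, whose compression is the identity. The resulting element has a
witness conjugate to $\sigma_q\perp1$, which is annihilated by $\psi_0$.

All the attached polynomials, their reciprocals and $\psi_0$ are pairwise
comaximal. We may therefore apply Lemma~\ref{lem:lift} to the reductions in
reverse order. It follows that $\gamma$ has a witness conjugate to
\begin{equation}\label{eq:class}
 \ell=H(P^{(1)})\perp\cdots\perp H(P^{(m)})\perp\sigma_q\perp1,
\end{equation}
where the $P^{(i)}$ are the attached matrices. The indices $j$, the sizes $k$
and the final genus $q$ depend only on $g$. So does the conjugacy class $C$ of
$\ell$, and $\gamma\in CC^{-1}$.

Finally, $H(P)^{-1}\sim H(P^T)\sim H(P)$ for each attached matrix, and
$\sigma_q^{-1}\sim\sigma_q$. Hence $C=C^{-1}$.
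\end{proof}

\section{The commutator width}\label{sec:width}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For $g\geq53K$, the first reduction of $\gamma''$ in the preceding proof has
size $k\geq2K$, by \eqref{eq:size}. Its attached matrix has the form
\eqref{eq:swap}. Thus, for $\ell$ as in \eqref{eq:class}, there is a $K$-tuple
$Z_0$ such that $(Z_0,\ell Z_0)$ is primitive and isotropic.

Let $\gamma\in\Sp_{2g}(\Z)$ be arbitrary. Choose a primitive isotropic
$K$-tuple $Z$. In a symplectic sublattice orthogonal to $Z$ and $\gamma Z$,
choose another such tuple $Z'$. Then $(Z',Z)$ is primitive and isotropic, so
some $x\in C$ satisfies $xZ'=Z$. The tuple $(Z',\gamma xZ')=(Z',\gamma Z)$ is
primitive. Consequently $\gamma x\pm1$ is injective on the span of $Z'$ modulo
every prime. Theorem~\ref{thm:main} gives $\gamma x\in C^2$, and hence
$\gamma\in C^3$.

It follows that $C^4=\Sp_{2g}(\Z)$ as well. Every element of $C^2=CC^{-1}$ is a
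commutator, which proves the second assertion.
\end{proof}

The lower bound comes from the real place. It is classical for $g=1$, and we
include a proof for all odd $g$ without claiming novelty.

\begin{lemma}\label{lem:minus}
If $-1$ is a commutator in $\Sp_{2g}(\R)$, then $g$ is even.
\end{lemma}

\begin{proof}
Suppose that $yxy^{-1}=-x$. Write $\R^{2g}=V_+\perp V_-\perp V_0$ according as
the eigenvalues of $x$ are positive, negative or nonreal. These subspaces are
symplectic, and $y$ interchanges the first two. Hence
$\dim(V_+\oplus V_-)$ is divisible by four.

On the complexification of $V_0$, let $J$ act by $i$ on the generalized
eigenspaces in the upper half-plane and by $-i$ on the others. This operator
is real and anticommutes with $y$. It preserves $\omega$, since inversion
interchanges the two half-planes. Thus $b(v,w)=\omega(v,Jw)$ is a
nondegenerate symmetric form on $V_0$ that is invariant under the complex
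structure $J$. Its signature has the form $(2p,2p')$. Since
$b(yv,yw)=-b(v,w)$, we have $p=p'$. So $\dim V_0$ is also divisible by four.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Theorem~\ref{thm:width} gives the upper bounds, and Lemma~\ref{lem:minus}
shows that the width is not one. If the square of a conjugacy class $D$ were
the whole group, then $1\in D^2$ would give $D=D^{-1}$. Every element would
then be a commutator, contrary to Lemma~\ref{lem:minus}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGKS} N. Avni, T. Gelander, M. Kassabov and A. Shalev,
\emph{Word values in $p$-adic and adelic groups},
Bull. Lond. Math. Soc. \textbf{45} (2013), 1323--1330.
\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich,
\emph{Conjugation-invariant norms on groups of geometric origin},
Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.
\bibitem{CK} D. Carter and G. Keller,
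\emph{Bounded elementary generation of $\SL_n(\mathcal O)$},
Amer. J. Math. \textbf{105} (1983), 673--687.
\bibitem{DV} R. K. Dennis and L. N. Vaserstein,
\emph{On a question of M. Newman on the number of commutators},
J. Algebra \textbf{118} (1988), 150--161.
\bibitem{EG} E. W. Ellers and N. Gordeev,
\emph{On the conjectures of J. Thompson and O. Ore},
Trans. Amer. Math. Soc. \textbf{350} (1998), 3657--3671.
\bibitem{GMS} A. Ghosh, C. Meiri and P. Sarnak,
\emph{Commutators in $\SL_2$ and Markoff surfaces I},
New Zealand J. Math. \textbf{52} (2021), 773--819.
\bibitem{KPV} B. Kunyavski\u\i, E. Plotkin and N. Vavilov,
\emph{Bounded generation and commutator width of Chevalley groups: function
case}, Eur. J. Math. \textbf{9} (2023).
\bibitem{LR} T. J. Laffey and R. Reams,
\emph{Integral similarity and commutators of integral matrices},
Linear Algebra Appl. \textbf{197/198} (1994), 671--689.
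\bibitem{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep,
\emph{The Ore conjecture},
J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.
\bibitem{Shalev} A. Shalev,
\emph{Some results and problems in the theory of word maps},
Erd\H os Centennial, Bolyai Soc. Math. Stud. \textbf{25} (2013), 611--649.
\bibitem{Sm} A. Smolensky,
\emph{Commutator width of Chevalley groups over rings of stable rank 1},
J. Group Theory \textbf{22} (2019), 83--101.
\bibitem{Sourour} A. R. Sourour,
\emph{A factorization theorem for matrices},
Linear Multilinear Algebra \textbf{19} (1986), 141--147.
\bibitem{St} A. Stasinski,
\emph{Similarity and commutators of matrices over principal ideal rings},
Trans. Amer. Math. Soc. \textbf{368} (2016), 2333--2354.
\bibitem{Tavgen} O. I. Tavgen$'$,
\emph{Bounded generation of Chevalley groups over rings of algebraic
$S$-integers}, Math. USSR-Izv. \textbf{36} (1991), 101--128.
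\bibitem{TW} A. Thom and J. Wang,
\emph{Commutators in continuous regular rings}, arXiv:2609.23510 (2026).
\bibitem{VSS} N. A. Vavilov, A. V. Smolensky and B. Sury,
\emph{Unitriangular factorizations of Chevalley groups},
J. Math. Sci. \textbf{183} (2012), 584--599.
\end{thebibliography}

\end{document}
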